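\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,topsep=3pt}

\title{Triangle-free planar graphs have induced forests\\ on three fifths of their vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Disjoint unions of cubes show that a triangle-free planar graph on $n$ vertices need not have an induced forest of order more than $\frac{5n}{8}$. Le~\cite{Le18} showed that there is always one of order at least $\frac{5n}{9}$, and Wang, Xie and Yu~\cite{WXY17} obtained $\frac{4n}{7}$ when the graph is bipartite. We improve both bounds to $\frac{3n}{5}$. The proof gives a lower bound on the number of edges in graphs that are edge-critical for the feedback vertex number.
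\end{abstract}

\section{Introduction}

In 1979, Albertson and Berman~\cite{AB79} conjectured that some induced forest of a planar graph always contains half of its $n$ vertices. This was recently disproved by Jung~\cite{Jung26} and by Makarov~\cite{Makarov26}. The true ratio lies between $\frac25$, by Borodin's acyclic coloring theorem~\cite{Borodin79}, and $\frac{25}{52}$, by a construction of Cames van Batenburg, Goedgebeur and Jooken~\cite{CGJ26}. The bipartite version remains open. Here Akiyama and Watanabe~\cite{AW87} conjectured the bound $\frac{5n}{8}$, which the cube attains, and the best known bound is $\frac{4n+3}{7}$, due to Wang, Xie and Yu~\cite{WXY17}.

The bound $\frac{5n}{8}$ may hold for all triangle-free planar graphs. For maximum degree three it follows from a theorem of Alon, Mubayi and Thomas~\cite{AMT01}. Without a degree restriction, Salavatipour~\cite{Salavatipour06} proved the bound $\frac{17n+24}{32}$, Dross, Montassier and Pinlou~\cite{DMP19} proved $\frac{6n+7}{11}$, and Le~\cite{Le18} proved $\frac{5n}{9}$. As far as we know, neither Le's bound nor the bipartite bound has been improved since (see the recent account in~\cite{CLW26}). Le proposed $\frac{4n}{7}$ as the next target for triangle-free graphs. We prove the stronger bound $\frac{3n}{5}$ (Theorem~\ref{thm:main}), which is new for bipartite graphs as well.

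\subsection{Previous techniques}

For a graph $G$, write $n(G)$ for its order, $m(G)$ for its number of edges and $\varphi(G)$ for the maximum order of an induced forest. The proofs in~\cite{Salavatipour06,DMP19,Le18} establish an inequality
\begin{equation}\label{eq:linear}
\varphi(G)\ge a\,n(G)-b\,m(G)
\end{equation}
by induction, in the case of~\cite{Le18} with correction terms for two small graphs. Euler's formula then gives the ratio $a-2b$. Deleting a vertex of degree five requires $a\le 5b$, and long chains of cubes joined by single edges require $8a-13b\le 5$. Adding these constraints gives $a-2b\le\frac59$.

The ratio $\frac35$ corresponds to $(a,b)=(1,\frac15)$. For these values Inequality~\eqref{eq:linear} fails already for a $4$-cycle, and on chains of cubes it fails by an unbounded amount.

\subsection{Our technique}

A \emph{feedback set} of $G$ is a set of vertices that meets every cycle. Let $\tau(G)=n(G)-\varphi(G)$ be the minimum size of a feedback set, and define the \emph{excess} of $G$ by
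\[
\eps(G)=5\tau(G)-m(G).
\]
A graph $G$ is \emph{critical} if it is connected and $\tau(G-e)<\tau(G)$ for every edge $e$. Although the excess of triangle-free planar graphs is unbounded, we show that the excess of the critical ones is at most $3$. This suffices, because every graph can be cut into critical pieces by deleting edges without changing $\tau$.

In the induction, we delete a vertex from a critical graph and cut the rest into critical pieces. The main point is that a piece of excess $t$ must be attached to the rest of the graph by at least $2t$ edges, so the edges between the pieces pay for their excess. Analysing the case of equality shows that a minimal counter-example stays critical when any vertex of degree four is deleted. After that, we only need to look around one vertex of degree three. No discharging or computation is used.

Several ingredients come from earlier work. Passing to critical graphs is a standard method for the independence number; see for example~\cite{CGJ20}. Our bookkeeping is in the spirit of the potential method of Kostochka and Yancey~\cite{KY14}. The notion of collecting a subgraph follows~\cite{Le18}, and the local reductions in Subsection~\ref{sec:three} are adapted from those in~\cite{Le18}. The link between feedback sets and the components of the complement of a spanning tree, used in Subsection~\ref{sec:subcubic}, is also known; see~\cite{NSS23,CLW26}.

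\subsection{Our results}

Let $Q_3$ denote the cube. It has $8$ vertices and $12$ edges, and $\tau(Q_3)=\eps(Q_3)=3$.

\begin{theorem}\label{thm:main}
If $G$ is a triangle-free planar graph on $n\ge1$ vertices, then $\varphi(G)\ge\frac{3n+1}{5}$. If moreover $G$ is not $Q_3$, then $\varphi(G)\ge\frac{3n+2}{5}$.
\end{theorem}

In Section~\ref{sec:main} we derive Theorem~\ref{thm:main} from the following theorem, which is proved in Section~\ref{sec:critical}.

\begin{theorem}\label{thm:critical}
Every critical triangle-free planar graph $G$ other than $Q_3$ satisfies $m(G)\ge 5\tau(G)-2$.
\end{theorem}

\subsection{Preliminaries}

Graphs are finite and simple. By Euler's formula, a triangle-free planar graph on $n\ge3$ vertices has at most $2n-4$ edges. The degree of a vertex $x$ in a graph $K$ is $d_K(x)$. A \emph{$d$-vertex} has degree $d$, and a \emph{$d^+$-vertex} has degree at least $d$. To \emph{suppress} a $2$-vertex with non-adjacent neighbors is to replace it by an edge joining them. A subgraph of a plane graph inherits its embedding. The one-vertex graph is critical, and we call it \emph{trivial}.

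A \emph{decomposition} of a graph $L$ is a family of vertex-disjoint critical subgraphs, called \emph{pieces}, that cover $V(L)$ and whose values of $\tau$ sum to $\tau(L)$. Pieces need not be induced.

Let $H$ be a subgraph of $K$. A \emph{leg} of $H$ at $x\in V(H)$ is a pair $(x,e)$, where $e\in E(K)\setminus E(H)$ is incident with $x$. Thus an edge outside $H$ with both ends in $V(H)$ gives two legs. Let $\deg_K(H)$ be the number of legs of $H$. The \emph{slack} of $H$ in $K$ is
\begin{equation}\label{eq:slack}
\sigma_K(H)=\deg_K(H)-2\eps(H)=\sum_{x\in V(H)}d_K(x)-10\tau(H).
\end{equation}
When $\tau$, $\eps$, $\deg_K$ or $\sigma_K$ is applied to a vertex set $X$, it refers to the induced subgraph $K[X]$.

The function $\tau$ is superadditive over vertex-disjoint subgraphs. Hence, if $X$ is a union of pieces in a decomposition of an induced subgraph of $K$, then $\tau(X)$ and $\sigma_K(X)$ are the sums of the corresponding values over those pieces. In particular, the slacks in $L$ of the pieces of a decomposition of $L$ sum to $-2\eps(L)$.

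We call $H$ \emph{collectible} in $K$ if some set of $\tau(H)$ vertices of $H$ meets every cycle of $K$ that meets $H$. In that case $\tau(K)\le\tau(H)+\tau(K-V(H))$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first record the general facts about critical graphs that are used throughout the paper.

\begin{observation}\label{obs:exists}
Every graph has a decomposition.
\end{observation}
\begin{proof}
Take the components of an edge-minimal spanning subgraph with the same value of $\tau$.
\end{proof}

\begin{lemma}\label{lm:basic}
Let $K$ be a nontrivial critical graph.
\begin{enumerate}
\item Every proper subgraph $H$ has $\tau(H)<\tau(K)$, and every vertex of $K$ lies in a minimum feedback set.
\item No nonempty proper subgraph is collectible in $K$.
\item $K$ is $2$-connected.
\item Suppressing $j$ vertices of $K$ gives a critical graph with the same value of $\tau$ and with excess $\eps(K)+j$.
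\item For every vertex $w$, the slacks in $K$ of the pieces of any decomposition of $K-w$ sum to $10-2\eps(K)-d_K(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A proper subgraph misses an edge, so it has a smaller value of $\tau$. In particular $\tau(K-w)=\tau(K)-1$ for every $w$. This gives (i) and, by~\eqref{eq:slack}, also (v). If $H$ is a nonempty proper subgraph, then so is $H\cup(K-V(H))$, since $K$ is connected. This gives (ii). Part (iv) holds because subdividing an edge or adding a pendant edge does not change $\tau$.

For (iii), note that $K$ contains a cycle. Suppose that $K=K_1\cup K_2$, where $K_1$ and $K_2$ share only a vertex $x$ and each has an edge at $x$. By (i), $\tau(K)-1=\tau(K_1-x)+\tau(K_2-x)$. Let $e$ be an edge of $K_2$ at $x$. A minimum feedback set of $K-e$ has $\tau(K)-1$ vertices, so it avoids $x$ and has exactly $\tau(K_1-x)$ vertices in $K_1$. Hence $\tau(K_1)=\tau(K_1-x)$, and likewise $\tau(K_2)=\tau(K_2-x)$. Then $\tau(K)\le\tau(K_1)+\tau(K_2)=\tau(K)-1$, a contradiction.
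\end{proof}

\begin{lemma}\label{lm:collect}
Let $H$ be a subgraph of a plane graph $K$. Then $H$ is collectible in each of the following cases.
\begin{enumerate}
\item $H$ has a minimum feedback set $S$ such that the legs at $V(H)\setminus S$ lie in pairwise different faces of $H$.
\item $H$ is a nontrivial critical graph and $\deg_K(H)\le2$.
\item $H$ is a cube and $\deg_K(H)\le5$.
\end{enumerate}
\end{lemma}
\begin{proof}
A cycle that meets $H$ and is not contained in $H$ uses two legs in the same face of $H$. This proves (i). For (ii), Lemma~\ref{lm:basic}(i) lets us choose $S$ so that at most one leg remains.

For (iii), call a set of three vertices of the cube \emph{good} if it is not contained in a face. A good set is a minimum feedback set, since a cycle on the other five vertices would bound a face, and the set would lie on the opposite face. Any two vertices lie in a good set. For each vertex $b$, the set $N_H(b)$ is good, and deleting it leaves two components, namely $b$ and a star. So $H$ is collectible if $b$ and this star have at most one leg each. Let $U$ be the set of vertices with a leg.
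\begin{description}
\item[Case 1] $|U|\le3$. Some two vertices carry all but at most one leg. Apply (i) to a good set containing them.
\item[Case 2] $|U|=4$. Write $U=\{a,b,c,d\}$, where $b,c,d$ have one leg each. If two of these three legs lie in different faces, apply (i) to a good set containing the other two vertices of $U$. Otherwise we may assume that $bcd$ is a path on a face. If $\{a,b,d\}$ is good, apply (i). If not, $a$ is the fourth vertex of that face, and we use $N_H(b)$.
\item[Case 3] $|U|=5$. Each vertex of $U$ has one leg, and $U$ contains antipodal vertices $x,x'$, which share no face. If the other three vertices of $U$ form a good set, apply (i). Otherwise they lie on a face $abcx$, after possibly exchanging $x$ and $x'$, and we use $N_H(b)=\{a,c,x'\}$.\qedhere
\end{description}
\end{proof}

By Lemmas~\ref{lm:basic}(ii) and~\ref{lm:collect}(ii), \emph{a nontrivial critical proper subgraph of a critical planar graph has at least three legs}. We use this fact, and the $2$-connectivity of nontrivial pieces, without further reference.

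\paragraph{Proof of Theorem~\ref{thm:main}}
Take a decomposition of $G$. A nontrivial piece $H$ other than a cube satisfies $5\tau(H)\le m(H)+2\le 2n(H)-2$, by Theorem~\ref{thm:critical} and Euler's formula. A trivial piece has $5\tau(H)=2n(H)-2$, and a cube has $5\tau(H)=2n(H)-1$. Summing over the pieces gives $5\tau(G)\le2n-2$, unless the only piece is a cube. In that case $G=Q_3$ by Euler's formula, and $5\tau(G)=2n-1$. The theorem follows from $\varphi(G)=n-\tau(G)$.\qed

\section{Proof of Theorem~\ref{thm:critical}}\label{sec:critical}

Suppose that the theorem fails. Choose a counter-example $G$ with $k=\tau(G)$ minimum, and embed it in the plane. Then $\eps(G)\ge3$, which forces $k\ge2$. Degrees refer to $G$ unless another graph is under discussion.

\begin{observation}\label{obs:min}
Let $L$ be a triangle-free planar graph with $\tau(L)<k$.
\begin{enumerate}
\item If $L$ is critical, then $\eps(L)\le2$ or $L$ is a cube.
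\item If $L$ is connected and has a $2$-vertex, then every critical subgraph of $L$ has slack at least $-5$ in $L$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (i) is the minimality of $k$. Part (ii) follows from (i), since a cube in $L$ has a leg.
\end{proof}

\paragraph{Overview of the proof}
Subsection~\ref{sec:slack} shows that pieces have non-negative slack. Subsection~\ref{sec:subcubic} shows that $G$ has a $4^+$-vertex. In Subsection~\ref{sec:split} we prove that every such vertex $u$ has degree four and that $G-u$ is critical. It follows that some $3$-vertex is adjacent to a $4$-vertex, and Subsection~\ref{sec:three} excludes this.

We need one external result. Write $\beta(L)=m(L)-n(L)+c(L)$, where $c(L)$ is the number of components of $L$, and let $b(L)$ be the number of components for which $\beta$ is odd.

\begin{theorem}[Nebesk\'y~\cite{Nebesky81}]\label{thm:nebesky}
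For a connected graph $L$, let $\xi(L)$ be the minimum, over all spanning trees $T$, of the number of components of $L-E(T)$ with an odd number of edges. Then
\[
\xi(L)=\max_{A\subseteq E(L)}\bigl(c(L-A)+b(L-A)-|A|-1\bigr).
\]
\end{theorem}

\subsection{Excluding subgraphs of negative slack}\label{sec:slack}

Call a critical graph $H$ \emph{small} if $\tau(H)\le k-2$ or $H$ is a cube.

\begin{lemma}\label{lm:slack}
Let $H$ be a small subgraph of a triangle-free plane graph $K$. If $\sigma_K(H)<0$, then $H$ is collectible in $K$. Consequently, if $K$ is critical and $H\ne K$, then $\sigma_K(H)\ge0$.
\end{lemma}
\begin{proof}
The second statement follows from the first by Lemma~\ref{lm:basic}(ii). We prove the first by induction on $\tau(H)$. As $\deg_K(H)<2\eps(H)$, the graph $H$ is nontrivial. By Lemma~\ref{lm:collect} and Observation~\ref{obs:min}, we may assume that $\tau(H)\le k-2$, that $\eps(H)=2$, and that $H$ has exactly three legs. If two legs are at the same vertex or lie in different faces, then Lemmas~\ref{lm:basic}(i) and~\ref{lm:collect}(i) apply. So assume that the legs lie in one face and are at distinct vertices $x_1,x_2,x_3$. Since $H$ is triangle-free, we may assume that $x_1x_2\notin E(H)$.

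Form $L$ from $H$ by adding, in that face, vertices $z,z'$ and edges $zx_1,zx_2,zz',z'x_3$. Then $L$ is triangle-free and planar. If $\tau(L)=\tau(H)$, then a minimum feedback set $S$ of $L$ lies in $H$, and no component of $H-S$ contains two of the $x_i$. Thus $H$ is collectible in $K$.

Otherwise $\tau(L)=\tau(H)+1<k$ and $\eps(L)=3$. The slacks in a decomposition of $L$ then sum to $-6$. The graph $H$ is not a piece, since $\tau(L)>\tau(H)$. So each piece avoiding $z$ is trivial or a proper subgraph of $H$. In the latter case its slack in $H$, and hence in $L$, is non-negative by induction. The piece containing $z$ has slack at least $-5$ by Observation~\ref{obs:min}(ii), a contradiction.
\end{proof}

\begin{lemma}\label{lm:cut}
Let $K$ be a critical triangle-free planar graph, and let $X$ be a nonempty proper subset of $V(K)$ with $\tau(X)\le k-2$. Then $\sigma_K(X)\ge\max\{0,\,4-\deg_K(X)\}$.
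\end{lemma}
\begin{proof}
Applying Lemma~\ref{lm:slack} to a decomposition of $K[X]$ gives $\sigma_K(X)\ge0$. Also $\deg_K(X)\ge2$, and $\sigma_K(X)$ has the same parity as $\deg_K(X)$. It remains to exclude the case $\deg_K(X)=2$ and $\eps(X)=1$.

In this case, by $2$-connectivity, both $K[X]$ and $K-X$ are connected, and the two legs are at distinct vertices $p,q$. Form $L$ from $K[X]$ by adding a new path $pzz'q$. Then $L$ is connected, triangle-free and planar. If $\tau(L)=\tau(X)$, some minimum feedback set of $K[X]$ leaves no path from $p$ to $q$ in $K[X]$. Then $K[X]$ is collectible in $K$, which is impossible. Hence $\tau(L)=\tau(X)+1<k$ and $\eps(L)=3$, and the slacks in a decomposition of $L$ sum to $-6$. Vertices of $X$ have the same degree in $L$ as in $K$, so every piece avoiding $z$ has non-negative slack by Lemma~\ref{lm:slack}. This contradicts Observation~\ref{obs:min}(ii).
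\end{proof}

If $K$ is critical and $\tau(K)<k$, then all its proper subgraphs have $\tau\le k-2$, so the bounds on $\tau$ required in Lemmas~\ref{lm:slack} and~\ref{lm:cut} hold automatically.

\begin{lemma}\label{lm:two}
Let $K$ be a critical triangle-free planar graph with $\tau(K)<k$.
\begin{enumerate}
\item If $\eps(K)\ge2$, then no two $2$-vertices of $K$ are adjacent or have a common neighbor.
\item If $K$ contains a path of three $2$-vertices and is not a $4$-cycle, then $\eps(K)\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (i) fails. Cycles of length at least four have excess at most $1$, so $K$ is not a cycle. Hence there are a $3^+$-vertex $w$ and two $2$-vertices that lie on no cycle of $K-w$. In a decomposition of $K-w$ these two vertices are trivial pieces of slack $2$ each, and the other pieces have non-negative slack. But the total slack is at most $3$ by Lemma~\ref{lm:basic}(v).

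In (ii), the middle vertex of the path lies on no $4$-cycle, since $K$ is $2$-connected and is not a $4$-cycle. Suppressing it gives a triangle-free critical graph with adjacent $2$-vertices. By (i), $\eps(K)+1\le1$.
\end{proof}

\subsection{Excluding subcubic graphs}\label{sec:subcubic}

\begin{lemma}\label{lm:subcubic}
Graph $G$ has a $4^+$-vertex.
\end{lemma}
\begin{proof}
A connected graph with $j$ edges has a vertex cover of size at most $\lceil j/2\rceil$. Indeed, detach one end of every edge outside a spanning tree, and take the smaller color class of the resulting tree on $j+1$ vertices. For a spanning tree $T$ of $G$, a vertex cover of $G-E(T)$ is a feedback set of $G$. Hence $k\le(\beta(G)+\xi(G))/2$. Let $A$ attain the maximum in Theorem~\ref{thm:nebesky}, and let $G_1,\dots,G_c$ be the components of $G-A$. Then
\[
k\le\frac{\beta(G-A)+b(G-A)}{2}=\sum_{i=1}^c\left\lceil\frac{\beta(G_i)}2\right\rceil .
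\]
Suppose that $G$ has maximum degree at most three. Deleting a vertex then lowers $\beta$ by at most two, so the last sum is at most $\tau(G-A)$. As $G$ is critical, $A=\emptyset$.

With $n=n(G)$ and $m=m(G)$, we obtain $m-n\ge2k-2$. Combining this with $m\le5k-3$, with $2m\le3n$ and with $m\le2n-4$ gives, respectively,
\[
n\le3k-1,\qquad n\ge4k-4,\qquad n\ge2k+2 .
\]
Thus $k=3$, $n=8$ and $m=12$. So $G$ is cubic and all its faces have length four. It is therefore a cubic bipartite graph on eight vertices, that is, $Q_3$. This is a contradiction.
\end{proof}

\subsection{Excluding split decompositions}\label{sec:split}

A decomposition is \emph{split} if it has at least two nontrivial pieces. All pieces of a split decomposition of $G-u$ have $\tau\le k-2$.

\begin{claim}\label{clm:four}
Let $u$ be a $4^+$-vertex and $\mathcal D$ a decomposition of $G-u$. Then $d_G(u)=4$ and $\eps(G)=3$. If $\mathcal D$ is not split, then $G-u$ is critical. If $\mathcal D$ is split, then every piece is induced, has slack $0$ in $G$, and either is a cube or has excess $2$ and four legs.
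\end{claim}
\begin{proof}
Suppose first that $\mathcal D$ has just one nontrivial piece $H$, and that $H$ is not a cube. Then
\[
3\le\eps(G)=\eps(H)+5-\bigl(m(G)-m(H)\bigr)\le 7-d_G(u)\le3 .
\]
So equality holds throughout, and $H$ contains every edge of the connected graph $G-u$. Thus $G-u=H$.

Otherwise all pieces are small. Their slacks are non-negative and sum to $10-2\eps(G)-d_G(u)\le0$. Hence $d_G(u)=4$, $\eps(G)=3$, and every slack is $0$. In particular, no piece is trivial. If a cube were the only piece, $G$ would have $9$ vertices and at least $16$ edges, contrary to Euler's formula. So $\mathcal D$ is split. A cube is induced by Euler's formula. Any other piece $H$ has $3\le\deg_G(H)=2\eps(H)\le4$. If it were not induced, then $V(H)$ would have slack $0$ and at most two legs, contrary to Lemma~\ref{lm:cut}.
\end{proof}

\begin{claim}\label{clm:end}
Let $u$ be a $4$-vertex and $\mathcal D$ a split decomposition of $G-u$. Then two of the pieces, called the \emph{end pieces}, contain two neighbors of $u$ each. For an end piece $H$, put $X=V(H)\cup\{u\}$ and $Y=V(G)\setminus X$. Then $G[Y]$ is connected, and the following hold.
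\begin{enumerate}
\item If $S$ is a feedback set of $G[X]$ with $|S|\le\tau(H)$, then every edge between $H$ and $Y$ lies on a cycle of $G-S$.
\item If $p\in V(H)$ has a neighbor in $Y$, then $G-p$ has a split decomposition that contains $\mathcal D\setminus\{H\}$.
\end{enumerate}
\end{claim}
\begin{proof}
Contracting the pieces in $G-u$ gives a connected graph on at least two vertices, which has at least two non-cut vertices. So there are at least two pieces $H$ for which $G[Y]$ is connected. It suffices to show that every such piece satisfies (i) and (ii) and contains at least two neighbors of $u$.

Suppose that (i) fails for a set $S$ and an edge $e$. Order the other pieces as $H_1,\dots,H_r$ so that $H_1$ contains an end of $e$ and each later piece has an edge to an earlier one. For $1\le i\le r+1$, let $G_i$ be obtained from $G$ by deleting $e$, $S$ and the vertices of $H_1,\dots,H_{i-1}$. The piece $H_i$ has fewer legs in $G_i$ than in $G$, so its slack in $G_i$ is negative. Lemma~\ref{lm:slack} gives $\tau(G_i)\le\tau(H_i)+\tau(G_{i+1})$. Also $\tau(G-S)=\tau(G_1)$, and $G_{r+1}=G[X]-S$ is a forest. Hence $k\le|S|+\sum_i\tau(H_i)\le k-1$, a contradiction.

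Now let $p\in V(H)$ have a neighbor in $Y$. No set $S$ as in (i) contains $p$, so $\tau(X\setminus\{p\})\ge\tau(H)$. Therefore $\mathcal D\setminus\{H\}$ and a decomposition of $G[X\setminus\{p\}]$ together form a split decomposition of $G-p$. This proves (ii). Finally, $H$ is induced and $\tau(X\setminus\{p\})>\tau(H-p)$, so $u$ has at least two neighbors in $H$.
\end{proof}

\begin{claim}\label{clm:pivot}
In the notation of Claim~\ref{clm:end}, there are exactly two edges between $H$ and $Y$. They join one $4$-vertex of $H$ to two vertices of a single piece.
\end{claim}
\begin{proof}
Suppose that a $4$-vertex $p$ of $H$ has a neighbor in $Y$. Apply Claim~\ref{clm:end} to $p$ and the decomposition in (ii). It shows that $p$ has two neighbors in one piece contained in $Y$. Thus $d_H(p)=2$, so $H$ is not a cube and has four legs. Two of them go to $u$, and the claim follows.

Otherwise every vertex of $H$ with a neighbor in $Y$ has degree $3$ in $G$ and degree $2$ in $H$. Again $H$ has excess $2$ and four legs, so there are exactly two such vertices $p,p'$. Neither is adjacent to $u$. By Lemma~\ref{lm:two}(i), adding the edge $pp'$ to $G[X]$ gives a simple triangle-free graph $L$. It is planar because $G[Y]$ is connected. Since $\tau(X)+\tau(Y)\le k-1$, we have $\tau(X)=\tau(H)$ and $\tau(L)\le\tau(H)+1<k$.

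Suppose that $L$ has a feedback set $S$ of size $\tau(H)$. Then $G[X]-S$ has no path from $p$ to $p'$. So one of $p,p'$ either lies in $S$, or lies in a component of $G[X]-S$ that contains neither $u$ nor the other one. Its edge to $Y$ lies on no cycle of $G-S$, contrary to Claim~\ref{clm:end}(i).

Hence $\tau(L)=\tau(H)+1$. As $m(L)=m(H)+3$, we get $\eps(L)=4$, and the slacks in a decomposition of $L$ sum to $-8$. We have $d_L(u)=2$, while all other vertices have the same degree in $L$ as in $G$. By Lemma~\ref{lm:slack} applied in $G$, the pieces that do not use the edge $pp'$ have total slack at least $-2$ in $L$. A piece that uses $pp'$ has slack at least $-5$ by Observation~\ref{obs:min}(ii). This is a contradiction.
\end{proof}

\begin{lemma}\label{lm:key}
For every $4$-vertex $u$, the graph $G-u$ is critical, with $\tau(G-u)=k-1$ and $\eps(G-u)=2$.
\end{lemma}
\begin{proof}
By Claim~\ref{clm:four}, it suffices to show that $G-u$ has no split decomposition. Suppose that it has one. Consider pairs $(x,Y)$ with the following properties:
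\begin{itemize}[itemsep=0pt]
\item $x$ is a $4$-vertex, and $Y$ is a union of pieces of a split decomposition of $G-x$;
\item $x$ has exactly two neighbors in $Y$, and every edge leaving $Y$ ends at $x$ or at $u$.
\end{itemize}
Claims~\ref{clm:end}(ii) and~\ref{clm:pivot}, applied to an end piece for $u$, give such a pair. Choose one with $|Y|$ minimum.

The two neighbors of $x$ in $Y$ lie in an end piece $H$ contained in $Y$. By Claim~\ref{clm:pivot}, the edges leaving $H$ that do not end at $x$ join one $4$-vertex $p$ of $H$ to two vertices of another piece $H'$. One of these two vertices is not $u$, so it lies in $Y$. Hence $H'$ is contained in $Y$. By Claim~\ref{clm:end}(ii), the pair $(p,Y\setminus V(H))$ has both properties, contrary to the choice of $Y$.
\end{proof}

Together with Lemmas~\ref{lm:basic} and~\ref{lm:slack}, this gives the tool for the rest of the proof.

\begin{corollary}\label{cor:step}
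Let $u$ be a $4$-vertex and $K=G-u$. Then $K$ is $2$-connected. For every vertex $w$ of $K$, the pieces of any decomposition of $K-w$ have non-negative slacks in $K$, and these sum to $6-d_K(w)$.
\end{corollary}

\subsection{Excluding a 3-vertex adjacent to a 4-vertex}\label{sec:three}

\begin{claim}\label{clm:local}
Let $u$ be a $4$-vertex.
\begin{enumerate}
\item On every $4$-cycle through $u$, one of the two neighbors of $u$ is a $4$-vertex.
\item If $v$ is a $3$-vertex adjacent to $u$, then all neighbors of $v$ are $3^+$-vertices, and $v$ lies on a $4$-cycle avoiding $u$.
\item If a $3$-vertex $v$ is adjacent to $u$ and to another $4$-vertex $u'$, then in any decomposition of $G-\{u,u'\}$ all pieces other than $v$ have excess at least $2$.
\end{enumerate}
\end{claim}
\begin{proof}
Part (i) and the first half of (ii) follow from the $2$-connectivity of $G-u$ and Lemma~\ref{lm:two}(i). If $v$ lies on no $4$-cycle of $G-u$, then suppressing it in $G-u$ gives a triangle-free critical graph of excess $3$, which must be a cube. Then $G$ has $10$ vertices and $17$ edges, contrary to Euler's formula.

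In (iii), the slacks in $G-u$ sum to $2$, and $v$ is a trivial piece of slack $2$. So every other piece has slack $0$. It is therefore nontrivial, has at least three legs, and has excess at least $2$.
\end{proof}

Our reductions may produce a cube, and the next claim deals with that outcome. Label the cube so that it consists of the cycles $a_0a_1a_2a_3$ and $b_0b_1b_2b_3$ and the edges $a_ib_i$. In a subdivision of the cube, we call these eight vertices the \emph{corners}.

\begin{claim}\label{clm:corner}
Let $u$ be a $4$-vertex, and let $H\subseteq G-u$ be obtained from the cube by replacing $a_0b_0$ with a path. Then $u$ is adjacent to at most two corners. If $a_0$ is a $4$-vertex, then at least four corners are $4$-vertices.
\end{claim}
\begin{proof}
The vertex $u$ lies in a face of $H$. The four corners on that face are covered by two edges of $G$, and $G$ is triangle-free. This gives the first statement.

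For the second, we apply Claim~\ref{clm:local}(i) repeatedly. By symmetry, we may assume that $a_1$ is a $4$-vertex. Then so is $b_1$ or $a_2$. If $b_1$ is, then so is $b_0$ or $b_2$. If $a_2$ is, then so is $a_3$ or $b_2$.
\end{proof}

\subsubsection{Excluding a 3-vertex with exactly one neighbor of degree four}

Suppose that a $3$-vertex $v_0$ has exactly one neighbor $x_0$ of degree four. By Claim~\ref{clm:local}(ii), its other neighbors $v_1,v_3$ are $3$-vertices and lie on a $4$-cycle $C=v_0v_1v_2v_3$. Any common neighbor of $v_1$ and $v_3$ other than $v_0$ has degree at most $3$ in $G$, by Claim~\ref{clm:local}(i), and degree at least $3$ in $G-x_0$, by Lemma~\ref{lm:two}(i). So it is a $3$-vertex that is not adjacent to $x_0$. This applies to $v_2$. Let $x_i$ be the neighbor of $v_i$ outside $C$, with indices taken modulo $4$.

\begin{claim}\label{clm:triple}
The vertices $x_0,\dots,x_3$ are distinct, and any three of them span an edge.
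\end{claim}
\begin{proof}
We have seen that $x_0\ne x_2$, and $x_i\ne x_{i+1}$ as $G$ is triangle-free. If $x_1=x_3$, then $x_1$ is a $3$-vertex, so $V(C)\cup\{x_1\}$ induces a $K_{2,3}$ with three legs, at $v_0,v_2,x_1$. No face of this $K_{2,3}$ contains all three legs. Hence some face contains exactly one, and that leg is a bridge of $G$, which is impossible.

Suppose that $x_{i-1},x_i,x_{i+1}$ are independent. Take a decomposition of $G-v_{i+2}$. Its slacks in $G$ sum to $1$. A piece of negative slack is not small, so it is the only nontrivial piece and has slack at least $3-4=-1$. Hence neither $v_{i-1}$ nor $v_{i+1}$ is a trivial piece, as it would have slack $3$. Thus one piece $H$ contains the path $x_{i-1}v_{i-1}v_iv_{i+1}x_{i+1}$. All other pieces are small, so $\sigma_G(H)\le1$, and therefore $\eps(H)\ge1$.

Suppressing $v_{i-1}$ and $v_{i+1}$ in $H$ creates no triangle, so the result is a cube by Observation~\ref{obs:min}. It follows that $\eps(H)=1$ and that $H$ has exactly three legs. Two of them go to $v_{i+2}$. The third is at a corner $y\ne v_i$, which is then the only $4$-vertex of $G$ in $H$. Some $4$-cycle of the cube contains $y$ and avoids $v_i$. It is a cycle of $G$, contrary to Claim~\ref{clm:local}(i).
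\end{proof}

\begin{claim}\label{clm:short}
If $x_i$ and at least one of $x_{i-1},x_{i+1}$ are $4$-vertices, then $G-x_i$ has a path of length at most two from $x_{i-1}$ to $x_{i+1}$.
\end{claim}
\begin{proof}
Let $K=G-x_i$, and take a decomposition of $K-v_{i+2}$. The slacks in $K$ sum to $3$, so $v_{i-1},v_i,v_{i+1}$ are not all trivial pieces. They have degree two in $K-v_{i+2}$, so one piece $H$ contains the path $x_{i-1}v_{i-1}v_iv_{i+1}x_{i+1}$. From $\sigma_K(H)\le3$ we get $\eps(H)\ge0$.

If the claim fails, then suppressing the three inner vertices of this path gives a simple triangle-free graph, which must be a cube. Then $\eps(H)=0$, and $H$ has exactly three legs in $K$, at most one of them at a corner. By the first part of Claim~\ref{clm:corner}, at most three corners are $4$-vertices of $G$. This contradicts the second part.
\end{proof}

\begin{lemma}\label{lm:one}
No $3$-vertex has exactly one neighbor of degree four.
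\end{lemma}
\begin{proof}
Suppose otherwise, and use the notation above. By Claim~\ref{clm:triple}, the $x_i$ induce a triangle-free graph with no independent set of size three. Such a graph has two disjoint edges. If these are $x_0x_2$ and $x_1x_3$, then they lie on different sides of $C$, and $v_2x_2$ is a bridge of $G-x_0$. So, by symmetry, $x_0x_1$ and $x_2x_3$ are edges. At most one of $x_1x_2$ and $x_3x_0$ is an edge, since otherwise $G$ contains a cube with at most four legs, contrary to Lemma~\ref{lm:slack}.

By Claim~\ref{clm:local}(i), if one end of an edge $x_ix_{i+1}$ is a $4$-vertex, then so is the other. If three such edges are present, then all the $x_i$ are $4$-vertices, and we rotate the labels so that the missing edge is $x_2x_3$. In either case, $x_0$ and $x_1$ are now adjacent $4$-vertices, and neither $x_1x_2x_3$ nor $x_0x_3x_2$ is a path of $G$.

Claim~\ref{clm:short} gives paths of length at most two from $x_1$ to $x_3$ in $G-x_0$, and from $x_0$ to $x_2$ in $G-x_1$. Their inner vertices avoid $C$ and all the $x_i$. The paths share no inner vertex, since $x_0x_1$ lies in no triangle. They are therefore disjoint, and by planarity they lie on different sides of $C$. But the edge $x_0x_1$ joins them, a contradiction.
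\end{proof}

\subsubsection{Excluding a 3-vertex with exactly two neighbors of degree four}

\begin{lemma}\label{lm:twonb}
No $3$-vertex has exactly two neighbors of degree four.
\end{lemma}
\begin{proof}
Suppose that $v$ is such a vertex, with neighbors $u_1,u_2$ of degree four. By Claim~\ref{clm:local}, its third neighbor $v'$ is a $3$-vertex, and there are $4$-cycles $vu_1w_1v'$ and $vu_2w_2v'$ in which $w_1$ and $w_2$ are $4$-vertices.

Suppose that some $w_i$ is adjacent to both $u_1$ and $u_2$. Then $w_i$ and $v'$ have degree two in $G-\{u_1,u_2,v\}$. By Claim~\ref{clm:local}(iii), they are adjacent $2$-vertices of a piece of excess at least $2$, contrary to Lemma~\ref{lm:two}(i). So $w_1\ne w_2$, and neither $u_1w_2$ nor $u_2w_1$ is an edge.

Suppose that $u_1,w_2$ have a common neighbor and that $u_2,w_1$ have one too. As $G$ is triangle-free, these two neighbors differ from each other and from the six named vertices. We obtain a subdivision of $K_{3,3}$ with parts $\{v,w_1,w_2\}$ and $\{v',u_1,u_2\}$, which is impossible. By symmetry, assume that $u_2$ and $w_1$ have no common neighbor.

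Let $K=G-u_1$, and take a decomposition of $K-w_2$. The slacks in $K$ sum to $2$, so $v'$ is not a trivial piece. Hence a piece $H$ contains the path $u_2vv'w_1$, and $\eps(H)\ge1$. Suppressing $v$ and $v'$ creates no triangle, so it gives a cube. Label it with $a_0=u_2$ and $b_0=w_1$. Now $\eps(H)=1$, so $H$ has at most four legs in $K$, and one of them is at $v'$. By Claim~\ref{clm:corner}, at most five corners are $4$-vertices of $G$.

Thus at least three corners are $3$-vertices, and by symmetry two of them are among $a_1,a_2,a_3$. By Claim~\ref{clm:local}(i) applied to $a_0$, we may assume that these are $a_1,a_2$ and that $a_3$ is a $4$-vertex. Lemma~\ref{lm:one}, applied to $a_1$ and $a_2$, shows that $b_1$ and $b_2$ are $4$-vertices. So is $b_3$, by Claim~\ref{clm:local}(i) applied to $a_3$ and the cycle $a_3a_2b_2b_3$. Hence six corners are $4$-vertices, a contradiction.
\end{proof}

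\subsubsection{Excluding a 3-vertex with three neighbors of degree four}

Suppose that the neighbors $w_1,w_2,w_3$ of a $3$-vertex $v$ are all $4$-vertices. Throughout, $\{i,j,l\}=\{1,2,3\}$. By Claim~\ref{clm:local}, the vertices $w_i$ and $w_j$ have a common neighbor other than $v$, and every such neighbor is a $4$-vertex.

\begin{claim}\label{clm:face}
If $x\ne v$ is a common neighbor of $w_i$ and $w_j$, then the side of the cycle $C=vw_ixw_j$ that does not contain $w_l$ is a face.
\end{claim}
\begin{proof}
By Claim~\ref{clm:local}(iii), $x$ lies on a cycle of $G-\{v,w_i,w_j\}$. So its two neighbors outside $C$ are on the same side of $C$. Let $Z$ be the set of vertices on the side not containing $w_l$. If $Z\ne\emptyset$, then $\{w_i,w_j\}$ separates either $Z$ or $Z\cup\{x\}$ from $v$. This is impossible, as $G-w_i$ is $2$-connected. Since $C$ has no chord, the claim follows.
\end{proof}

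It follows that $w_i$ and $w_j$ have exactly one common neighbor $x_l$ other than $v$, and that the cycles $vw_ix_lw_j$ bound the three faces at $v$. The $x_i$ are distinct, since $x_i=x_j$ would force $w_l$ to have degree two. They are pairwise non-adjacent, since $G$ is triangle-free. Let $y_i$ be the neighbor of $w_i$ other than $v,x_j,x_l$. By the uniqueness of the common neighbors, the ten vertices $v,w_i,x_i,y_i$ are distinct.

\begin{claim}\label{clm:pocket}
Suppose that $y_1y_2$ is an edge. Let $X$ be the set of vertices separated from $v$ by the cycle $D=w_1x_3w_2y_2y_1$ in the plane. Then $X$ is nonempty, contains none of the ten named vertices, and has no outside neighbors other than $x_3,y_1,y_2$. Both $y_1$ and $y_2$ have a neighbor in $X$. After possibly exchanging the indices $1$ and $2$, the vertex $y_1$ has exactly one neighbor in $X$ and is not adjacent to $y_3$.
\end{claim}
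\begin{proof}
The vertices $v,w_3,x_1,x_2,y_3$ induce a connected graph disjoint from $D$, so they lie on one side of $D$. Hence $w_1$ and $w_2$ have no neighbor in $X$. Since $vw_1x_3w_2$ bounds a face and $D$ has no chord, the other two neighbors of $x_3$ lie in $X$. As $G-x_3$ is $2$-connected, each component of $G[X]$ is adjacent to both $y_1$ and $y_2$.

If both $y_1$ and $y_2$ had two neighbors in $X$, then $\{w_1,w_2\}$ would separate $X\cup\{x_3,y_1,y_2\}$ from $v$, although $G-w_1$ is $2$-connected. So we may assume that $y_1$ has exactly one.

Suppose that $y_1y_3$ is an edge. By the first paragraph, applied to $D'=w_1x_2w_3y_3y_1$, some neighbor of $y_1$ is separated from $v$ by $D'$. But the neighbors of $y_1$ outside $D'$ lie in $X\cup\{y_2,w_2,v\}$, which induces a connected graph disjoint from $D'$. This is a contradiction.
\end{proof}

Let $G'=G-\{x_1,x_2,x_3\}$. Fix a decomposition of $G'$, and let $H$ be the piece containing $v$.

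\begin{claim}\label{clm:piece}
The piece $H$ contains the three paths $vw_iy_i$, and $\eps(H)\ge0$. If $\eps(H)=0$, then $H$ is induced, and every component of $G'-V(H)$ is adjacent to at least two of the $x_i$.
\end{claim}
\begin{proof}
We deleted three vertices and twelve edges, so $\eps(G')\ge3-15+12=0$. Each $w_i$ has degree two in $G'$. So either $w_i$ is a trivial piece, or $H$ contains the path $vw_iy_i$. Put
\[
A=V(H)\cup\{w_1,w_2,w_3\},\qquad Z=V(G')\setminus A,\qquad h=m(G[A])-m(H).
\]
For $Z'\subseteq Z$, let $e(Z')$ be the number of edges between $Z'$ and $A$. Since $\tau(G')=\tau(H)+\tau(Z)$,
\begin{equation}\label{eq:three}
0\le\eps(G')=\eps(H)-h+\eps(Z)-e(Z).
\end{equation}
Let $Z'$ be a nonempty union of components of $G[Z]$, and let $g_i(Z')$ count the edges between $Z'$ and $\{x_j,x_l\}$. Lemma~\ref{lm:cut}, applied in $G-x_i$, gives
\begin{equation}\label{eq:rest}
2\bigl(\eps(Z')-e(Z')\bigr)\le g_i(Z')-e(Z').
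\end{equation}
Each $x_i$ has at most two neighbors in $Z$. If $H$ is trivial, then $h=e(Z)=3$ and $g_1(Z)\le4$. So $\eps(Z)-e(Z)\le0$ by~\eqref{eq:rest}, contrary to~\eqref{eq:three}.

Hence $H$ has a cycle through $v$, say through $w_1vw_2$. The face $vw_1x_3w_2$ lies on one side of this cycle, and the other two faces at $v$ lie on the other side. So the cycle separates $x_3$ from $x_1$ and $x_2$, and no component $Z'$ of $G[Z]$ is adjacent to all three $x_i$.

For such a component $Z'$, choose $i$ so that $x_i$ is adjacent to $Z'$ if possible. Then $Z'$ is adjacent to at most one of $x_j,x_l$. Thus $g_i(Z')\le2$, and $e(Z')\ge1$ because $G-x_i$ is $2$-connected. By~\eqref{eq:rest}, the integer $\eps(Z')-e(Z')$ is at most $0$. It is negative if $Z'$ is adjacent to at most one of $x_1,x_2,x_3$, for then $g_i(Z')=0$.

Summing over the components and using~\eqref{eq:three}, we get $\eps(H)\ge h\ge0$. If $w_3\notin V(H)$, then $h\ge1$, and $w_1vw_2$ is a path of $2$-vertices of $H$. As $y_1\ne y_2$, this contradicts Lemma~\ref{lm:two}(ii). So $A=V(H)$. Finally, if $\eps(H)=0$, then $h=0$ and $\eps(Z')=e(Z')$ for every component $Z'$. This gives the last statement.
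\end{proof}

\begin{lemma}\label{lm:threenb}
No $3$-vertex has three neighbors of degree four.
\end{lemma}
\begin{proof}
Suppose otherwise, and use the notation above.
\begin{description}
\item[Case 1] The vertices $y_1,y_2,y_3$ are independent. Suppressing $w_1,w_2,w_3$ in $H$ gives a triangle-free critical graph of excess at least $3$. It is a cube, so $\eps(H)=0$. The vertices $x_1,x_2,x_3$ lie in the three different faces of $H$ at $v$, each of which is bounded by a $6$-cycle. Hence no component of $G'-V(H)$ is adjacent to two of them, and $V(H)=V(G')$ by Claim~\ref{clm:piece}. Now $x_3$ has four neighbors on a $6$-cycle, so $G$ contains a triangle.

\item[Case 2] Two of the $y_i$ are adjacent. Choose the indices and the set $X$ as in Claim~\ref{clm:pocket}. Since $y_1y_3$ is not an edge, suppressing $w_1$ and $w_3$ in $H$ gives a triangle-free critical graph $K$ of excess $\eps(H)+2$. It has the $2$-vertex $w_2$, so it is not a cube. Hence $\eps(K)=2$ and $\eps(H)=0$.

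A component of $G'-V(H)$ that meets $X$ would be contained in $X$, and so would be adjacent to neither $x_1$ nor $x_2$. By Claim~\ref{clm:piece}, it follows that $X\subseteq V(H)$ and that $H$ is induced. Let $s$ be the number of neighbors of $y_2$ in $X$. Then $\deg_K(X)=s+1$ and $d_K(y_2)\ge s+2$.

Take a decomposition of $K-y_2$. Its slacks in $K$ are non-negative, and they sum to at most $4-s$ by Lemma~\ref{lm:basic}(v). The vertex $w_2$ is a trivial piece of slack $2$. Only one edge of $K-y_2$ leaves $X$, so $X$ is a union of pieces, and $\sigma_K(X)\ge3-s$ by Lemma~\ref{lm:cut}. The slacks therefore sum to at least $5-s$, a contradiction.\qedhere
\end{description}
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:critical}}
By Lemma~\ref{lm:subcubic} and Claim~\ref{clm:four}, the counter-example $G$ has maximum degree four. By Euler's formula it also has a vertex of smaller degree. As $G$ is connected, some $4$-vertex $u$ has a neighbor $v$ of degree at most three. Since $G-u$ is $2$-connected, $v$ is a $3$-vertex. This contradicts one of Lemmas~\ref{lm:one}, \ref{lm:twonb} and~\ref{lm:threenb}.\qed

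\section{Conclusion}

Working with critical graphs removes the obstruction caused by chains of small dense subgraphs, and gives induced forests on more than $\frac35$ of the vertices of a triangle-free planar graph. The conjecture of Akiyama and Watanabe remains open. For both bipartite and triangle-free planar graphs, the optimal ratio is now known to lie between $\frac35$ and $\frac58$. The argument of Section~\ref{sec:main} would give $\frac58$ if every critical triangle-free planar graph $G$ satisfied $8\tau(G)\le m(G)+n(G)+4$. The cube attains equality here, and we do not know whether the inequality holds in general.

\end{document}
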